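\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}

\title{A short proof of Rudenko's parity theorem for trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudenko showed that, for a $\mathbb{Q}^2$-valued flow on a trivalent graph, the least $2$-adic valuation of the determinants at the vertices is attained an even number of times. Krachun recently found an analogue over number fields and used it to settle Stein's equidissection conjecture. We obtain these results from one short induction on the support of the flow, whose step is a telescoping sum. The argument works over any valued field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite trivalent graph. We exclude loops but allow multiple edges, and we write $\bar e$ for the reverse of an oriented edge $e$. Given a field $K$, a \emph{$K^2$-flow} on $\Gamma$ assigns to each oriented edge $e$ a vector $f(e)=(x(e),y(e))\in K^2$, subject to two rules:
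\begin{enumerate}
\item[(i)] $f(\bar e)=-f(e)$;
\item[(ii)] the vectors on the three edges leaving any vertex add up to zero.
\end{enumerate}
The \emph{determinant} at a vertex $v$ is
\[
D_f(v)=x(e)y(e')-x(e')y(e),
\]
where $e$ and $e'$ are two different edges leaving $v$. By (ii), another choice of $e,e'$ can change only its sign. When $K=\mathbb{Q}$, the $2$-adic valuation $\nu_2(D_f(v))\in\mathbb{Z}\cup\{\infty\}$ is called the \emph{weight} of $v$.

The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[Rudenko \cite{Rud14}]\label{MainTheorem}
For every $\mathbb{Q}^2$-flow on a trivalent graph, the smallest weight is attained at an even number of vertices.
\end{theorem}

The interest of Theorem~\ref{MainTheorem} comes from \emph{equidissections}. An equidissection of a polygon is a representation of it as a finite union of triangles with equal areas and disjoint interiors. Monsky showed that the number of triangles must be even if the polygon is a square (\cite{Mon70}) or, more generally, is centrally symmetric (\cite{Mon90}). Stein (\cite{Ste00}) predicted the same for all \emph{special} polygons: simple polygons in which, with the boundary oriented counterclockwise, the side vectors parallel to any given line add up to zero. Rudenko used Theorem~\ref{MainTheorem} to confirm this for equidissections with rational vertices, and Krachun (\cite{Kra26}) has since removed that restriction.

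\begin{theorem}[Stein's conjecture; Krachun \cite{Kra26}]\label{MainCorollary}
Every equidissection of a special polygon has an even number of triangles.
\end{theorem}

The proofs in \cite{Rud14} and \cite{Kra26} both go by induction on the smallest weight. They attach lattices to the vertices and study the inclusions between them. A separate cancellation argument, a parity count in \cite{Rud14} and a quadratic form over the residue field in \cite{Kra26}, gives the base case and is applied again to maximal lattices. The flow is then modified so that it can be divided by $2$, or by a uniformizer.

We keep one operation from Rudenko's proof: subtracting from the flow along a cycle its value on one edge of the cycle. Our observation is that, with suitable signs, this operation preserves the sum of the determinants exactly. It also makes the flow vanish on that edge, so we can induct on the size of the support, as in the classical decomposition of a flow into cycles. We choose the cycle by looking at one coordinate only, which works for any residue field. No lattices or cancellation lemma are needed, and in the base case all determinants are zero. To deduce Theorem~\ref{MainCorollary} we use a variant of Rudenko's passage from dissections to flows.

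\section{Proof of Theorem \ref{MainTheorem}}

Let $K$ be a field with a valuation $\nu$, not necessarily discrete, and let $\OO=\{t\in K:\nu(t)\geq 0\}$ be its valuation ring. For Theorem~\ref{MainTheorem} we need only $K=\mathbb{Q}$ and $\nu=\nu_2$, in which case $\OO$ consists of the fractions with odd denominator.

\begin{lemma}\label{LemmaMain}
Let $f$ be a $K^2$-flow on $\Gamma$ such that $D_f(v)\in\OO$ for all $v\in V$. Then $\sum_{v\in V}D_f(v)\in 2\OO$.
\end{lemma}

Changing the sign of one determinant changes the sum by an element of $2\OO$, so we may choose the signs as we please.

\begin{proof}
We induct on the number $N$ of edges on which the first coordinate $x$ is nonzero. If $N=0$, all determinants vanish.

Suppose that $N>0$, and consider the edges on which $\nu(x(e))$ takes its least value. Among three numbers with sum zero, the least valuation occurs at least twice. Hence no vertex meets exactly one of these edges, and so they contain a simple cycle. Let $e_1,\dots,e_k$ be its consecutive edges, oriented along the cycle and indexed modulo $k$, and let $v_i$ be the vertex at which $e_i$ ends and $e_{i+1}$ begins.

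Let $f(e_1)=(a,b)$, and apply to all values of $f$ the linear map $(x,y)\mapsto(x/a,\;ay-bx)$. This map has determinant $1$, so it changes neither $N$ nor any $D_f(v)$. Writing $f(e_i)=(x_i,y_i)$, we now have $(x_1,y_1)=(1,0)$, and every $x_i$ is a unit of $\OO$. Choose the signs so that
\[
D_f(v_i)=x_iy_{i+1}-x_{i+1}y_i .
\]
Since $y_1=0$ and $y_{i+1}=x_i^{-1}\bigl(D_f(v_i)+x_{i+1}y_i\bigr)$, all the $y_i$ lie in $\OO$.

Now subtract $(1,0)$ from each $f(e_i)$, and add it to each $f(\bar e_i)$. The result is a flow $g$ with smaller $N$: we have altered only edges on which $x$ was nonzero, and $g(e_1)=0$. The determinants at vertices off the cycle are unchanged, while
\[
D_g(v_i)=(x_i-1)y_{i+1}-(x_{i+1}-1)y_i=D_f(v_i)+y_i-y_{i+1}\in\OO .
\]
Thus the induction hypothesis applies to $g$. The differences $y_i-y_{i+1}$ add up to zero around the cycle, so $\sum_v D_f(v)=\sum_v D_g(v)\in2\OO$.
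\end{proof}

To prove Theorem~\ref{MainTheorem}, let $m$ be the smallest weight. If $m=\infty$, then every vertex has weight $m$, and $|V|$ is even because $3|V|=2|E|$. Otherwise, divide the second coordinate of the flow by $2^m$. All determinants now lie in $\OO$. Modulo $2\OO$, they equal $1$ at the vertices that had weight $m$, and $0$ at the others. By Lemma~\ref{LemmaMain}, the number of vertices of the first kind is even. \qed

\medskip

The same rescaling, with a determinant of least valuation in place of $2^m$, yields Krachun's version for number fields (\cite[Theorem~3]{Kra26}): if $\nu(2)>0$ and the least valuation $m$ of a determinant is finite, then the sum of the determinants of valuation $m$ has valuation greater than $m$.

\section{Proof of Theorem \ref{MainCorollary}}

We use the standard fact that a valuation on a field extends to any larger field (\cite[Chapter~XII, \S4]{Lan02}). As in \cite{Mon70}, take $K=\mathbb{R}$ and let $\nu$ be an extension of $\nu_2$. For equidissections with rational vertices, one can simply take $K=\mathbb{Q}$.

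Let a special polygon $P$ be dissected into $n$ triangles of area $S$, and orient all their boundaries counterclockwise. We claim that, for every line $l$, the side vectors of the triangles that are parallel to $l$ add up to zero. This is the additivity of the invariants of Hadwiger and Glur (\cite{HG51}). To check it, cut all sides at the vertices of the dissection that lie on them. A piece that is not contained in the boundary of $P$ is traversed by two triangles in opposite directions, and contributes nothing. The remaining pieces make up the oriented boundary of $P$. Those parallel to $l$ add up to zero because $P$ is special.

We now build a graph with a flow. Start with one vertex for each triangle, and give it three outgoing half-edges labelled by the side vectors of that triangle. We will join half-edges with opposite labels into edges, maintaining the following condition: all labels are nonzero, and for every line $l$ the labels of the unjoined half-edges that are parallel to $l$ add up to zero. By the claim, this holds at the start.

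As long as some half-edge is unjoined, the condition provides two unjoined half-edges with parallel labels $u$ and $w$.
\begin{enumerate}
\item[(i)] If $u+w=0$, join them to each other.
\item[(ii)] If $u+w\neq0$, create a new vertex with three half-edges labelled $-u$, $-w$ and $u+w$. Join the first two to the chosen half-edges labelled $u$ and $w$, respectively.
\end{enumerate}
Either step preserves the condition and reduces the number of unjoined half-edges, so eventually none remain. The three labels at each vertex add up to zero. There are no loops, since two opposite labels at one vertex would force the third to vanish. We have therefore obtained a trivalent graph with a $K^2$-flow.

The determinant is $\pm2S$ at each of the $n$ original vertices, and it is $0$ at each new vertex, where the labels are parallel. Divide the second coordinate of the flow by $2S$. With suitable signs, $n$ of the determinants are now equal to $1$ and the rest are $0$. Lemma~\ref{LemmaMain} gives $n\in2\OO$, that is, $\nu_2(n/2)\geq0$. Hence $n$ is even. \qed

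\end{document}
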